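\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Infinitely many positive solutions]{Infinitely many positive solutions to the Br\'ezis--Nirenberg problem, with or without logarithmic perturbation, on domains with nontrivial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical problem
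\begin{equation*}
\begin{cases}
-\Delta u=\mu|u|^{2^*-2}u+\nu|u|^{q-2}u+\lambda u+\theta u\log u^2, & x\in\Omega,\\
u=0, & x\in\partial\Omega,
\end{cases}
\end{equation*}
where $\mu>0$, $2<q<2^*=\frac{2N}{N-2}$, and $\Omega\subset\R^N$ is any bounded smooth domain with nontrivial $\Z_2$-homology. For $\theta<0$ and $\nu=0$, He and Pan found two positive solutions when $N\le5$ and left the case $N\ge6$ open. We prove that for $N\ge6$ there are infinitely many positive solutions, with unbounded energy, for every $\lambda$ below the extremal value. The same holds for $\nu<0$, $N\ge4$ and a range of exponents $q$. We also prove that the classical Br\'ezis--Nirenberg problem ($\nu=\theta=0$) has infinitely many positive solutions on such a domain for every $\lambda<0$ and every $N\ge4$. No symmetry or nondegeneracy is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of positive solutions of
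\begin{equation}\label{1.1}
\begin{cases}
-\Delta u=\mu|u|^{2^*-2}u+\nu|u|^{q-2}u+\lambda u+\theta u\log u^2, & x\in\Omega,\\
u=0, & x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a bounded smooth domain in $\R^N$, $N\ge3$, $2^*=\frac{2N}{N-2}$, $q\in(2,2^*)$, $\mu>0$, $\theta\le0$ and $\nu,\lambda\in\R$. The critical power is that of the Yamabe problem, and the last term comes from the logarithmic Schr\"odinger equation.

For $\mu=1$ and $\nu=\theta=0$ we have the Br\'ezis--Nirenberg problem
\begin{equation}\label{1.2}
\begin{cases}
-\Delta u=|u|^{2^*-2}u+\lambda u, & x\in\Omega,\\
u=0, & x\in\partial\Omega.
\end{cases}
\end{equation}
It has no positive solution if $\lambda$ is at least the first Dirichlet eigenvalue $\lambda_1(\Omega)$. It has one if $N\ge4$ and $0<\lambda<\lambda_1(\Omega)$, by \cite{BN}. For $\lambda\le0$ the answer depends on the domain. Pohozaev \cite{Poh} excluded star-shaped domains, while Bahri and Coron \cite{BC} found a positive solution for $\lambda=0$ under the condition
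\begin{equation}\label{T}
H_d(\Omega;\Z_2)\neq0\quad\text{for some }d\ge1. \tag{T}
\end{equation}
Their proof rests on the attraction between bubbles of scale $\delta$, which is of order $\delta^{N-2}$. When $\lambda<0$ and $N\ge4$, the linear term has the opposite sign and is of larger order.

This difficulty has been studied for equations with a linear potential. Bahri and Br\'ezis \cite{BB} treated closed manifolds of dimension at most five, and higher dimensions under conditions on the low-dimensional homology. Chen and Ma \cite{CM} recently covered all closed manifolds. For the Dirichlet problem, see Aldawood and Ndiaye \cite{AN} for $N=3$, and Rana, Ruzhansky and Yang \cite{RRY} for hyperbolic domains with $3\le N\le5$. Each of these results gives one solution. Infinite families of positive solutions of critical equations have been constructed in symmetric settings by placing many bubbles on a circle, see \cite{WY,CWY,VW}.

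The logarithmic term was added to \eqref{1.2} by Deng, He, Pan and Zhong \cite{DHPZ}. For $\theta<0$, Hajaiej, Liu, Song and Zou \cite{HLSZ} found a positive local minimum and conjectured that there is also a Mountain pass solution. He and Pan \cite{HP} proved the following result (see also Zhang and Han \cite{ZH}). In it, $M_1,\dots,M_4$ are explicit sets of parameters $(\lambda,\mu,\theta)$ with $\theta<0$.

\begin{thmA}[\cite{HP}]
Let $\nu\le0$ and $(\lambda,\mu,\theta)\in M_1\cup M_2$, or let $\nu>0$ and $(\lambda,\mu,\theta)\in M_3\cup M_4$. Then \eqref{1.1} has a positive ground state solution. It has a second positive solution, of Mountain pass type, if $\nu>0$, or if $3\le N\le5$ and $q<2^*-1$.
\end{thmA}

They left open the case $N\ge6$, $\nu\le0$, and they asked whether their parameter sets are optimal. We show that under \eqref{T} the absorption which defeats the Mountain pass estimate produces infinitely many positive solutions.

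Put $p:=2^*-1$ and
$$f(s):=\mu s^p+\nu s^{q-1}+\lambda s+\theta s\log s^2\quad(s>0),\qquad f(s):=0\quad(s\le0).$$
Positive solutions of \eqref{1.1} are the nonzero critical points of
$$I(u):=\frac12\|u\|^2-\int F(u),\qquad u\in H^1_0(\Omega),\qquad F(s):=\int_0^sf.$$
We write $\|u\|^2=\int|\nabla u|^2$, $|u|_r$ for the $L^r$ norm, $s_+=\max\{s,0\}$ and $s\wedge t=\min\{s,t\}$. Integrals are over $\Omega$ unless a domain is shown, and $\n$ is the outer normal. With $S$ the best Sobolev constant, the energy of one bubble is
$$\beta:=\frac1N\mu^{-\frac{N-2}{2}}S^{\frac N2}.$$
For fixed $\mu$, $q$, $\nu\le0$ and $\theta<0$, we set
$$\lambda^*:=\sup\{\lambda\in\R:\ \eqref{1.1}\text{ has a positive solution}\}.$$
Since $f(s)/s-\lambda$ is bounded below on $(0,\infty)$, testing with the first eigenfunction gives $\lambda^*<+\infty$. Since $M_2$ contains all sufficiently negative $\lambda$, Theorem A gives $\lambda^*>-\infty$.

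The main results are the following.

\begin{theorem}\label{th1}
Assume \eqref{T}, $\theta<0$, $\lambda<\lambda^*$, and one of the following:

(1) $N\ge6$ and $\nu=0$;

(2) $N\ge4$, $\nu<0$ and $\max\{2,2^*-1\}<q<2^*-\frac{2}{N-1}$.

\noindent Then \eqref{1.1} has a sequence of positive solutions $u_j$ with $I(u_j)\to+\infty$. Moreover, there are a constant $c_0$ and integers $m_j$ such that $0<I(u_j)-c_0-m_j\beta\to0$.
\end{theorem}

\begin{remark}
There is no positive solution for $\lambda>\lambda^*$, so the range of $\lambda$ is optimal up to its endpoint. It contains $M_1\cup M_2$, because the inequalities defining these sets survive a small increase of $\lambda$. The solutions come from a high-dimensional linking, and we make no claim about the Mountain pass level.
\end{remark}

\begin{theorem}\label{th2}
Assume \eqref{T}, $N\ge4$ and $\lambda<0$. Then \eqref{1.2} has a sequence of positive solutions $u_j$ with $|u_j|_\infty\to+\infty$. If $N\ne6$, then also $I(u_j)\to+\infty$.
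\end{theorem}

\begin{remark}
Together with \cite{BN,BC}, this shows that for $N\ge4$ and under \eqref{T}, problem \eqref{1.2} has a positive solution if and only if $\lambda<\lambda_1(\Omega)$. For $N\ge6$ we have not found even one solution in this generality in the literature.
\end{remark}

The linking is stable under perturbation, which gives a result for every $q$.

\begin{theorem}\label{th3}
Assume \eqref{T} and fix $\mu>0$ and $q\in(2,2^*)$. Suppose that

(1) $N\ge6$, $\theta_0<0$ and $\lambda_0<\lambda^*$, where $\lambda^*$ corresponds to $(\nu,\theta)=(0,\theta_0)$; or

(2) $N\ge4$, $\theta_0=0$ and $\lambda_0<0$.

\noindent Then for every $m\in\mathbb N$ there is $\epsilon>0$ such that \eqref{1.1} has at least $m$ positive solutions whenever $\theta\le0$ and $|\nu|+|\lambda-\lambda_0|+|\theta-\theta_0|<\epsilon$.
\end{theorem}

\begin{remark}
By (2), the number of positive solutions can be arbitrarily large also for $N=4,5$ and $\nu=0$, where Theorem A gives two. Our method does not treat $q\ge2^*-\frac2{N-1}$ unless $|\nu|$ is small. Nor does it decide whether the energies in Theorem \ref{th2} are unbounded when $N=6$.
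\end{remark}

We now describe the proofs. Let $c_0$ be the energy of a suitable stable solution, and add $k$ bubbles to this solution. If the bubbles are separated and have exactly the standard mass, the absorption keeps the energy above $b_k:=c_0+k\beta$. If they lie on a curve of bounded length, they can be widened until their attraction pushes the energy below $b_k$. On the way the energy stays below $b_k+\varepsilon_k$, where $\varepsilon_k\to0$ as $k\to\infty$. Condition \eqref{T} makes these two families link when $k$ is a power of $2$. Thus there are Palais--Smale sequences at levels slightly above $b_k$. They need not converge, but they lose energy only in multiples of $\beta$. Their weak limits therefore have infinitely many different energies modulo $\beta$.

Two ideas in this scheme are taken from Chen and Ma \cite{CM}: prescribing the local masses exactly, and placing the bubbles on a common fibre of a piecewise linear map. They use them on a closed manifold to refute the assumption that there is no solution. To obtain multiplicity we need in addition a barrier of positive height, see Lemma \ref{well}. We must also allow bubbles to approach $\partial\Omega$ and to sit on a possibly degenerate solution. For these reasons we do not expand the energy around the bubbles. Instead we cut the function at a supersolution, a device used by Alama \cite{Al} for local minima, and apply the Sobolev inequality to the upper part. That the solutions are unbounded follows from analyticity and from a compactness lemma in the spirit of \cite{DS,Dr}.

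Section 2 contains the compactness results and the topological input. The energy estimates are in Section 3, and the three theorems are proved in Section 4.

\section{Preliminary results}

Replacing $u$ by $\mu^{-\frac{N-2}4}u$ multiplies $\nu$ and $I$ by positive constants and shifts $\lambda$ by a multiple of $\theta$. So we assume $\mu=1$. We write
$$J(u):=\frac12\|u\|^2-\frac1{2^*}\int u_+^{2^*},\qquad
U_{\delta,\xi}(x):=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}2}.$$
Then $-\Delta U_{\delta,\xi}=U_{\delta,\xi}^p$ and $\int_{\R^N}|\nabla U_{\delta,\xi}|^2=\int_{\R^N}U_{\delta,\xi}^{2^*}=S^{N/2}$. Functions on $\Omega$ are extended by zero. The first lemma collects known facts.

\begin{lemma}\label{PS}
Let $\theta\le0$, $\nu,\lambda\in\R$ and $q\in(2,2^*)$.

(i) A nonzero critical point $u$ of $I$ belongs to $C^2(\overline\Omega)$, and $u>0$ in $\Omega$, $\partial_\n u<0$ on $\partial\Omega$.

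(ii) If $\sup_nI(u_n)<\infty$ and $I'(u_n)\to0$, then $\{u_n\}$ is bounded. Along a subsequence there are a critical point $u$, an integer $l\ge0$, scales $\delta_{i,n}\to0$ and points $\xi_{i,n}\to\xi_i\in\overline\Omega$ such that
$$u_n=u+\sum_{i=1}^lU_{\delta_{i,n},\xi_{i,n}}+o(1)\ \text{ in }D^{1,2}(\R^N),\qquad I(u_n)\to I(u)+l\beta.$$
\end{lemma}

\begin{proof}
Testing with the negative part gives $u\ge0$. Then (i) follows from \cite{BK}, Schauder estimates and Hopf's lemma, since $f(s)\ge-Cs$ for $s\ge0$. Boundedness in (ii) follows from
$$I(u)-\tfrac12\langle I'(u),u\rangle\ge\tfrac1{2N}\int u_+^{2^*}-C,\qquad \tfrac12\|u\|^2\le I(u)+C\int u_+^{2^*}+C.$$
The weak limit $u$ is a critical point. The subcritical terms are compact, so by the Br\'ezis--Lieb lemma $u_n-u$ is a Palais--Smale sequence for $J$, and $J(u_n-u)=I(u_n)-I(u)+o(1)$. Its negative part tends to zero. Struwe's theorem \cite{St} writes it, up to $o(1)$, as a finite sum of rescaled entire solutions whose energies add up. These are nonnegative, hence standard bubbles by \cite{CGS}.
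\end{proof}

From now on, \textbf{Case (I)} means the hypotheses of Theorem \ref{th1}, and \textbf{Case (II)} those of Theorem \ref{th2}. When $\nu=0$ the exponent $q$ is at our disposal, so in both cases we may assume
\begin{equation}\label{q}
N\ge4,\qquad 2<q<2^*-\frac2{N-1}.
\end{equation}

In Case (II) we put $c_0:=0$ and $\K:=\{0\}$. In Case (I) we fix $\lambda'>\lambda$ for which \eqref{1.1} has a positive solution $\bar u$. Thus $-\Delta\bar u>f(\bar u)$ in $\Omega$. We put
$$c_0:=\inf\{I(u):u\in H^1_0(\Omega),\ u\le\bar u\},$$
and we let $\K$ be the set of minimizers. Distances to $\K$ are taken in $L^2(\Omega)$.

\begin{lemma}\label{base}
In Case (I), $c_0$ is finite, and every minimizing sequence has a subsequence converging in $H^1_0(\Omega)$ to a point of $\K$. Every $u\in\K$ is a critical point of $I$. If $\dist(u_n,\K)\to0$, then $|\{u_n>\bar u\}|\to0$.
\end{lemma}

\begin{proof}
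Since $F$ is bounded on $(-\infty,|\bar u|_\infty]$, the first statement follows from dominated convergence and weak lower semicontinuity. Let $\bar I$ be the functional obtained by replacing $f(s)$ with $f(s\wedge\bar u(x))$. With $v=(u-\bar u)_+$ we have
$$\bar I(u)=I(u\wedge\bar u)+\frac12\|v\|^2+\int\big(\nabla\bar u\cdot\nabla v-f(\bar u)v\big)\ge c_0 .$$
So every $u\in\K$ minimizes $\bar I$ on $H^1_0(\Omega)$, and $I'(u)=\bar I'(u)=0$. Almost everywhere on $\{u=\bar u\}$ we have $-\Delta\bar u=-\Delta u=f(\bar u)$, so this set is null. The last statement follows, because every subsequence of $\{u_n\}$ has a further subsequence converging a.e. to some $u\in\K$.
\end{proof}

\begin{lemma}\label{small}
Let $N\ge4$. Suppose that $w_n\ge0$ vanishes outside $\Omega$ and that $w_n=\sum_{i=1}^lU_{\delta_{i,n},\xi_{i,n}}+o(1)$ in $L^{2^*}(\R^N)$, where $l\ge1$ and $\delta_{i,n}\to0$. Then $|w_n|_2\to0$ and $\int w_n^p=o(|w_n|_2)$.
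\end{lemma}

\begin{proof}
The first claim is clear. H\"older's inequality gives $\int w_n^p\le C|w_n|_2^p$ for $N\ge6$, and $\int w_n^{7/3}\le|w_n|_2^{3/2}|w_n|_{10/3}^{5/6}$ for $N=5$.

For $N=4$ we have $w_n^2\le C\sum_iU_{\delta_{i,n},\xi_{i,n}}^2+o(1)$, with error in $L^2$. So it suffices to show that, for each $i$,
$$\frac{1}{|w_n|_2}\int U_{\delta_{i,n},\xi_{i,n}}^2w_n=\int_{\R^4}U_{1,0}^2\frac{\tilde w_n}{|\tilde w_n|_2}\to0,\qquad\text{where }\tilde w_n:=\delta_{i,n}w_n(\xi_{i,n}+\delta_{i,n}\,\cdot).$$
Now $\tilde w_n$ is bounded in $L^4$, and $(U_{1,0}-\tilde w_n)_+\to0$ in $L^4$. As $U_{1,0}\notin L^2(\R^4)$, we get $|\tilde w_n|_2\to\infty$. Hence $\tilde w_n/|\tilde w_n|_2\rightharpoonup0$ in $L^2(\R^4)$. Since $U_{1,0}^2\in L^2(\R^4)$, the claim follows.
\end{proof}

\begin{lemma}\label{compact}
In Case (I), and in Case (II) with $N\ne6$, any sequence of positive solutions with $\sup_nI(u_n)<\infty$ is bounded in $L^\infty(\Omega)$.
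\end{lemma}

\begin{proof}
Suppose that $|u_n|_\infty\to\infty$ along a subsequence. Apply Lemma \ref{PS} and put $\mathcal S:=\{\xi_1,\dots,\xi_l\}$. Away from $\mathcal S$ the sequence converges in $L^{2^*}$, so the Br\'ezis--Kato iteration gives $u_n\to u$ in $C^1_{loc}(\overline\Omega\setminus\mathcal S)$. In particular $\mathcal S\neq\emptyset$. Fix $x_0\in\mathcal S$ and a ball $B=B(x_0,r)$ whose closure contains no other point of $\mathcal S$.

\textbf{Step 1: separating the singular part.} Take $L>|u|_\infty+2$ with $f>0$ on $[L,\infty)$. Let $g\ge0$ be smooth, with $g=0$ on $(-\infty,L]$ and $g=f$ on $[L+1,\infty)$. Put
$$E_n:=B\cap\{u_n>L\},\qquad g_n:=g(u_n)\mathbf 1_B,\qquad m_n:=\int g_n.$$
The sets $E_n$ shrink to $x_0$, so $g_n\in C^1_c(\Omega)$ for large $n$. We have $m_n>0$ because $\sup_Bu_n\to\infty$, and $m_n\to0$ by H\"older's inequality. Let $z_n\in H^1_0(\Omega)$ solve $-\Delta z_n=g_n$, and fix $s\in(1,\frac N{N-2})$. The bounds for the Green function give
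$$|z_n|_s\le Cm_n,\qquad |\nabla z_n|=O(m_n)\ \text{ locally uniformly in }\overline\Omega\setminus\{x_0\}.$$
The function $u_n-z_n$ has uniformly bounded Laplacian in $\Omega\cap B$, vanishes on $\partial\Omega$, and tends to $u$ in $L^1$. Hence it tends to $u$ in $C^1$ on $\overline\Omega\cap B(x_0,r/2)$. So $z_n>1$ on $E_n$ for large $n$, and
\begin{equation}\label{En}
|E_n|\le Cm_n^s=o(m_n).
\end{equation}

\textbf{Step 2: a Pohozaev identity.} Let $Y(x)=x-x_0$ if $x_0\in\Omega$, and $Y(x)=x-x_0+\n(x_0)$ if $x_0\in\partial\Omega$. In the second case $Y\cdot\n>0$ on $\partial\Omega$ near $x_0$. Put
$$\Lambda w:=Y\cdot\nabla w+\frac{N-2}2w,\qquad A(t):=\frac{N-2}2tg(t)-N\int_0^tg.$$
Integration by parts gives $\int g_n\Lambda u_n=\int_{E_n}A(u_n)$ and
$$\int g_n\Lambda z_n=-\frac12\int_{\partial\Omega}|\nabla z_n|^2\,Y\cdot\n\le Cm_n^2.$$
If $x_0\in\Omega$, the last integral is $O(m_n^2)$ in absolute value. By Step 1,
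$$\int g_n\Lambda(u_n-z_n)=\big(\Lambda u(x_0)+o(1)\big)m_n.$$
As $t\to+\infty$,
$$A(t)=-\nu\Big(\frac Nq-\frac{N-2}2\Big)t^q-\theta t^2\log t^2+\Big(\frac{N\theta}2-\lambda\Big)t^2+O(1).$$
Thus $\ell:=\lim_{t\to\infty}A(t)/g(t)$ equals $+\infty$ in Case (I) and in Case (II) with $N\ge7$. It equals $0$ in Case (II) with $N=4,5$. By \eqref{En}, the part of $E_n$ where $u_n$ is below any fixed constant contributes $o(m_n)$ both to $\int_{E_n}A(u_n)$ and to $m_n$. Therefore $m_n^{-1}\int_{E_n}A(u_n)\to\ell$, and we obtain
\begin{equation}\label{ell}
\ell\le\Lambda u(x_0),\qquad\text{with equality if }x_0\in\Omega.
\end{equation}
This is a contradiction when $\ell=+\infty$.

\textbf{Step 3: Case (II) with $N=4,5$.} If $u\ne0$, then $\Lambda u(x_0)$ is positive for $x_0\in\Omega$ and negative for $x_0\in\partial\Omega$. Both contradict \eqref{ell}, so $u=0$. Choose a smooth field $Y$ on $\overline\Omega$ which has the form of Step 2 near each point of $\mathcal S$. Multiplying the equation by $\Lambda u_n$, we get
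\begin{multline*}
\int\Big(\frac{N-2}2u_nf(u_n)-F(u_n)\operatorname{div}Y\Big)+\frac12\int_{\partial\Omega}|\nabla u_n|^2\,Y\cdot\n\\
=\int\Big(DY(\nabla u_n,\nabla u_n)+\frac{N-2-\operatorname{div}Y}2|\nabla u_n|^2\Big).
\end{multline*}
Near $\mathcal S$ the first integrand is $|\lambda|u_n^2$, the second is nonnegative and the third is zero. So $|u_n|_2\le C\|u_n\|_{C^1(K)}$ for a compact set $K\subset\overline\Omega\setminus\mathcal S$. Near $K$ we have $|\Delta u_n|\le Cu_n$, whence $\|u_n\|_{C^1(K)}\le C|u_n|_1$. Finally, $-\Delta u_n\le u_n^p$ gives $|u_n|_1\le C\int u_n^p$. Thus $|u_n|_2\le C\int u_n^p$, contrary to Lemma \ref{small}.
\end{proof}

The next lemma uses analyticity on the interior of the positive cone, as in \cite{FS}.

\begin{lemma}\label{analytic}
In both cases, $I$ takes only finitely many values on any set of positive solutions that is bounded in $L^\infty(\Omega)$.
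\end{lemma}

\begin{proof}
Otherwise there are positive solutions $u_n$ with distinct energies which converge to a solution $u$ in $\mathcal C:=\{w\in C^1(\overline\Omega):w|_{\partial\Omega}=0\}$. Testing with the first eigenfunction shows that $f(u_n)/u_n$ takes the value $\lambda_1(\Omega)$. Since $\lim_{s\to0^+}f(s)/s$ is $+\infty$ or negative, $u\neq0$.

By Lemma \ref{PS}(i), the linear map $w\mapsto w/u$ is bounded from $\mathcal C$ to $L^\infty(\Omega)$. Write $u+w=u(1+w/u)$ and use the binomial and logarithmic series. This shows that $I$ and the map $\mathcal A(v):=v-(-\Delta)^{-1}f(v)\in\mathcal C$ are real analytic near $u$ in $\mathcal C$. Moreover $\mathcal A'(u)$ is a compact perturbation of the identity. By the analytic Lyapunov--Schmidt reduction, the solutions near $u$ lie on a finite-dimensional analytic submanifold of $\mathcal C$. They are critical points of the restriction of $I$ to it. The \L ojasiewicz gradient inequality gives $I(u_n)=I(u)$ for large $n$, a contradiction.
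\end{proof}

We identify $\Sp^d$ with $\R^d\cup\{\infty\}$. Condition \eqref{T} is used only through the following lemma.

\begin{lemma}\label{top}
There are $d\ge1$, a closed smooth $d$-manifold $M$, smooth maps $\sigma:M\to\Omega$ and $\phi:\overline\Omega\to\Sp^d$, and a continuous map $h:M\to\R^{d-1}$ such that:

(i) every $y\in\R^d$ with $|y|\le2$ is a regular value of $\psi:=\phi\circ\sigma$ and has an odd number of preimages;

(ii) for all large even $k$ and all $z\in\R^{d-1}$, the set $\sigma(h^{-1}(z))$ is covered by $k/2$ sets of diameter at most $C/k$, where $C$ is independent of $k$ and $z$.
\end{lemma}

\begin{proof}
The space $\overline\Omega$ is a finite complex homotopy equivalent to $\Omega$. Let $d$ be the largest integer with $H_d(\Omega;\Z_2)\ne0$. By the universal coefficient theorem, $H^j(\overline\Omega;\Z)$ is finite of odd order for $j>d$. Hence there is $\alpha\in H^d(\overline\Omega;\Z)$ with nonzero reduction $\bar\alpha$ modulo $2$. Also $H^j(\overline\Omega;R)=0$ for $j>d$ and every module $R$ over the ring $\Z_{(2)}$ of fractions with odd denominator.

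We claim that $\bar\alpha$ is the pull-back of the generator of $H^d(\Sp^d;\Z_2)$ by some map $\phi$. For $d=1$ this holds because $\Sp^1$ is a $K(\Z,1)$. For $d\ge2$ we use the localized sphere $\Sp^d_{(2)}$, see \cite{Su}. It is an infinite mapping telescope of self-maps of $\Sp^d$ of odd degree. It is $(d-1)$-connected, $\pi_d(\Sp^d_{(2)})=\Z_{(2)}$, and all its homotopy groups are $\Z_{(2)}$-modules. The obstructions to inducing $\alpha$ by a map $\overline\Omega\to\Sp^d_{(2)}$ lie in the groups $H^{j+1}(\overline\Omega;\pi_j(\Sp^d_{(2)}))$ with $j>d$, and these vanish. The map has compact image, so it lands in a finite part of the telescope. That part deformation retracts onto $\Sp^d$, and the claim follows.

By Thom's theorem \cite{Th}, every $\Z_2$-homology class is the image of the fundamental class of a closed smooth manifold. Apply it to a class on which $\bar\alpha$ is nonzero to get $\sigma:M\to\Omega$. We may take $\sigma$ and $\phi$ smooth, and $\psi$ has degree $1$ modulo $2$. Its regular values form a dense open set, so (i) holds after composing $\phi$ with a M\"obius map.

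Take a smooth triangulation of $M$, and let $h$ be affine on each simplex with generic values at the vertices. Then $h$ has rank $d-1$ on each $d$-simplex, so a fibre meets each $d$-simplex in at most a segment. Since $\sigma$ is Lipschitz on each simplex, (ii) follows.
\end{proof}

\section{Upper and lower energy estimates}

In this section and the next, $k$ is a large power of $2$, and $b_k:=c_0+k\beta$. We begin with the test functions. Fix $u_0\in\K$, and fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\sigma(M)$. Since $p>1$, we can choose $\tau\in(0,\frac14)$ so small that
$$c_1:=\frac1{p+1}-\frac{(1-2\tau)^{1-p}}{2p}>0.$$
Let $X_k$ be the set of $\x=(x_j,t_j)_{j=1}^k\in\big(M\times(1-2\tau,1+2\tau)\big)^k$ for which the points $\sigma(x_j)$ are distinct. It is a manifold of dimension $k(d+1)$, on which the symmetric group $\mathfrak S_k$ acts freely. Define
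$$\Psi_\delta(\x):=u_0+\chi\sum_{j=1}^kt_jU_{\delta,\sigma(x_j)},\qquad 0<\delta\le\delta_k:=k^{-\frac{N-1}{N-2}},$$
and put $a:=\frac{N-2}2(2^*-q)$.

\begin{lemma}\label{upper}
There are $C_0$ and $k_0$ such that the following holds for $k\ge k_0$, $0<\delta\le\delta_k$ and $\x\in X_k$.

(i) $I(\Psi_\delta(\x))\le b_k+C_0k\big(\delta^a+\delta^{\frac{N-2}2}\big)$. Moreover $\varepsilon_k:=C_0k\big(\delta_k^a+\delta_k^{\frac{N-2}2}\big)\to0$ as $k\to\infty$.

(ii) $I(\Psi_\delta(\x))<b_k$ in each of these situations:
\begin{itemize}
\item[(a)] $|t_j-1|\ge\tau$ for some $j$;
\item[(b)] $|\sigma(x_i)-\sigma(x_j)|\le\delta$ for some $i\ne j$;
\item[(c)] $\delta=\delta_k$ and $h(x_1)=\dots=h(x_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $k$, $\delta$ and $\x$. By \eqref{q},
$$k\delta_k^a=k^{1-\frac{(N-1)(2^*-q)}2}\to0,\qquad k\delta_k^{\frac{N-2}2}=k^{\frac{3-N}2}\to0.$$
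Put $V_j:=t_jU_{\delta,\sigma(x_j)}$, $V:=\sum_jV_j$, $W:=\chi V$ and
$$Q:=\int_{\R^N}\Big(V^{2^*}-\sum_jV_j^{2^*}\Big).$$
By convexity, $V^{2^*}=\sum_iV_iV^p\ge\sum_i\big(V_i^{2^*}+pV_i^p(V-V_i)\big)$. Hence
\begin{equation}\label{Q}
Q\ge p\sum_{i\ne j}\int_{\R^N}V_i^pV_j\ge c\sum_{i\ne j}\Big(1+\frac{|\sigma(x_i)-\sigma(x_j)|}{\delta}\Big)^{2-N},
\end{equation}
where the last bound comes from integrating over $B(\sigma(x_i),\delta)$. Also
$$\int_{\R^N}\nabla V_i\cdot\nabla V_j=t_i^{1-p}\int_{\R^N}V_i^pV_j.$$
On $\{\chi\ne1\}$ we have $V+|\nabla V|\le Ck\delta^{\frac{N-2}2}(1+|x|)^{2-N}$, and $k\delta^{\frac{N-2}2}\le1$. Therefore
\begin{equation}\label{JW}
J(W)\le\sum_je(t_j)-c_1Q+Ck\delta^{\frac{N-2}2},\qquad e(t):=S^{\frac N2}\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big).
\end{equation}

We have $(s+t)^p-s^p\ge t^p$ for $s,t\ge0$, and the derivative of $f(s)-s^p$ is at least $-C(1+s^{q-2})$ for $s>0$. Since $u_0\ge0$ is a bounded critical point and $W^2\le W+W^q$, it follows that
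\begin{equation}\label{IW}
\begin{split}
I(u_0+W)&=c_0+\frac12\|W\|^2-\int\big(F(u_0+W)-F(u_0)-f(u_0)W\big)\\
&\le c_0+J(W)+C\int(V+V^q).
\end{split}
\end{equation}
Where $V\le2\max_jV_j$, we have $V^q\le2^q\sum_jV_j^q$. Elsewhere $\sum_jV_j^{2^*}\le(\max_jV_j)^pV\le\frac12V^{2^*}$, and there we use $V^q\le\epsilon V^{2^*}+C_\epsilon V$. So for every $\epsilon>0$,
$$\int V^q\le2^q\sum_j\int V_j^q+2\epsilon Q+C_\epsilon\int V.$$
Here $\int V\le Ck\delta^{\frac{N-2}2}$, and $\int V_j^q\le C\delta^a$ because $q>\frac N{N-2}$. Taking $\epsilon$ small, we deduce from \eqref{JW} and \eqref{IW} that
$$I(\Psi_\delta(\x))\le b_k-\Big[\sum_j\big(\beta-e(t_j)\big)+\frac{c_1}2Q\Big]+C_0k\big(\delta^a+\delta^{\frac{N-2}2}\big).$$
On $(0,\infty)$ the function $e$ has its maximum $\beta$ only at $t=1$. This proves (i).

For (ii) it suffices to bound the bracket below by a positive constant independent of $k$. In (a) this is clear, and in (b) it follows from \eqref{Q}. In (c), Lemma \ref{top}(ii) shows that at least $k/2$ of the points $\sigma(x_i)$ have another one within distance $C/k$. As $k\delta_k\le1$, \eqref{Q} gives $Q\ge ck(k\delta_k)^{N-2}=c$.
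\end{proof}

We turn to the lower bound. From here on $k\ge k_0$ is fixed, and constants may depend on it. We use the classical configurations indexed by a binary tree, whose symmetry group also underlies Gromov's Borsuk--Ulam theorem \cite{Gr}. Define compact sets $Z_k\subset(\R^d)^k$ by $Z_1:=\{0\}$ and
$$Z_{2l}:=\Big\{\big(\omega+\tfrac14y_1,\dots,\omega+\tfrac14y_l,\,-\omega+\tfrac14y_1',\dots,-\omega+\tfrac14y_l'\big):\ \omega\in\R^d,\ |\omega|=1,\ y,y'\in Z_l\Big\}.$$
Let $\Gamma_1$ be the trivial group, and let $\Gamma_{2l}\subset\mathfrak S_{2l}$ be generated by $\Gamma_l\times\Gamma_l$ and the exchange of the two halves. Induction gives the following facts.
\begin{itemize}
\item[(Z1)] If $y\in Z_k$, then the $y_i$ are distinct, $|y_i|\le\frac43$ and $\sum_iy_i=0$. The group $\Gamma_k$ has order $2^{k-1}$ and acts freely on $Z_k$.
\item[(Z2)] There is a linear isomorphism from $\R^{k-1}$ onto $\{s\in\R^k:\sum_is_i=0\}$ which, applied in each of the $d$ coordinates, maps $(\Sp^{d-1})^{k-1}$ onto $Z_k$.
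\end{itemize}
So $Z_k$ is a closed manifold of dimension $(k-1)(d-1)$. Let $P:\R^d\to\R^{d-1}$ delete the last coordinate. On the unit sphere $P$ has exactly two zeros, both nondegenerate. Hence:
\begin{itemize}
\item[(Z3)] The map $y\mapsto(Py_i)_i$ from $Z_k$ to $\mathcal V:=\{w\in(\R^{d-1})^k:\sum_iw_i=0\}$ has exactly $2^{k-1}$ zeros. They are nondegenerate and form one $\Gamma_k$-orbit.
\end{itemize}

Choose $r>0$ with $|y_i-y_j|>4r$ for all $y\in Z_k$ and $i\ne j$. Let $\vartheta:\Sp^d\to[0,\frac\pi2]$ be smooth, equal to $\frac\pi2$ on $B(0,r)$ and supported in $B(0,2r)$. For $y\in Z_k$, define on $\overline\Omega$
$$\zeta_i:=\sin\vartheta(\phi-y_i)\quad(1\le i\le k),\qquad\zeta_0:=\cos\Big(\sum_{i=1}^k\vartheta(\phi-y_i)\Big).$$
The functions $\zeta_1,\dots,\zeta_k$ have disjoint supports, and $\sum_{i=0}^k\zeta_i^2=1$. For $0\le v\in H^1_0(\Omega)$ let $\Phi=(\Phi_1,\dots,\Phi_k)$ and $D$ be given by
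\begin{align*}
\Phi_i(v,y)&:=\Big(\int(\zeta_iv)^{2^*}-S^{\frac N2},\ \int(\phi-y_i)(\zeta_iv)^{2^*}\Big)\in\R\times\R^d,\\
D(v,y)&:=\int\Big(1\wedge\min_i\frac{|\phi-y_i|}r\Big)v^{2^*}.
\end{align*}
The equation $\Phi=0$ prescribes the mass and the centre of each piece $\zeta_iv$, and $D$ measures the spread around these centres. The weight in $D$ equals $1$ on $\{\zeta_0\neq0\}$. So $\Phi(v,y)=0$ implies
\begin{equation}\label{mass}
\int v^{2^*}\le kS^{\frac N2}+D(v,y).
\end{equation}
By the Sobolev inequality, it also implies that every term of
$$E(v,y):=\frac12\sum_{i=1}^k\Big(\|\zeta_iv\|^2-S^{\frac N2}\Big)+\frac14\|\zeta_0v\|^2$$
is nonnegative.

\begin{lemma}\label{sob}
(i) For every $\epsilon>0$ there is $\kappa>0$ such that, if $\Phi(v,y)=0$, $D(v,y)\le\kappa$ and $|\{v>0\}|\le\kappa$, then
$$J(v)+\epsilon|v|_2^2\ge k\beta+E(v,y).$$

(ii) Suppose that $\Phi(v_n,y^n)=0$ and $E(v_n,y^n)\to0$. Then $D(v_n,y^n)\to0$ and $|v_n|_2\to0$. Along a subsequence,
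\begin{equation}\label{dec}
v_n=\sum_{i=1}^kU_{\delta_{i,n},\xi_{i,n}}+o(1)\ \text{ in }L^{2^*}(\R^N),
\end{equation}
where $\delta_{i,n}\to0$ and the $\xi_{i,n}$ tend to $k$ distinct points $\xi_i\in\overline\Omega$.
\end{lemma}

\begin{proof}
(i) All the gradients $\nabla\zeta_i$ vanish where $\zeta_0=0$, because $\nabla\vartheta=0$ where $\vartheta=\frac\pi2$. Since $\overline\Omega\times Z_k$ is compact, $\sum_{i=0}^k|\nabla\zeta_i|^2\le2\epsilon+C_\epsilon\zeta_0^2$. By H\"older's inequality,
$$\|v\|^2=\sum_{i=0}^k\|\zeta_iv\|^2-\int v^2\sum_{i=0}^k|\nabla\zeta_i|^2\ge\sum_{i=0}^k\|\zeta_iv\|^2-2\epsilon|v|_2^2-C_\epsilon\kappa^{\frac2N}|\zeta_0v|_{2^*}^2.$$
Next, $\sum_{i=1}^k\zeta_i^{2^*}=(1-\zeta_0^2)^{2^*/2}\ge1-\frac{2^*}2\zeta_0^2$. Therefore
$$\frac1{2^*}\int v^{2^*}\le\frac k{2^*}S^{\frac N2}+\frac12\int\zeta_0^2v^{2^*}\le\frac k{2^*}S^{\frac N2}+\frac12D(v,y)^{\frac2N}|\zeta_0v|_{2^*}^2.$$
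The claim follows once $(C_\epsilon+1)\kappa^{2/N}\le S/2$.

(ii) Starting from any subsequence, we may assume $y^n\to y$. For $i\ge1$, $\zeta_iv_n$ is a nonnegative minimizing sequence for $S$ with mass $S^{N/2}$. Such sequences are compact up to translations and dilations \cite{Li}, so $\zeta_iv_n=U_{\delta_{i,n},\xi_{i,n}}+o(1)$ in $D^{1,2}(\R^N)$. As $v_n$ vanishes outside $\Omega$, we have $\delta_{i,n}\to0$, and we may assume $\xi_{i,n}\to\xi_i\in\overline\Omega$. The second component of $\Phi_i=0$ gives $\phi(\xi_i)=y_i$, so the $\xi_i$ are distinct. Since $0\le1-\sum_{i\ge1}\zeta_i\le\zeta_0$ and $\|\zeta_0v_n\|\to0$, we get \eqref{dec}. It implies $|v_n|_2\to0$ and, because $\phi(\xi_i)=y_i$, also $D(v_n,y^n)\to0$.
\end{proof}

The next lemma shows that in Case (I) the absorption outweighs the interaction between the bubbles and the solution beneath them.

\begin{lemma}\label{split}
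In Case (I) there is $\kappa_1>0$ with the following property. If $u\in H^1_0(\Omega)$ and $|\{u>\bar u\}|\le\kappa_1$, then, with $w:=(u-\bar u)_+$ and $v:=(w-1)_+$,
$$I(u)\ge I(u\wedge\bar u)+\frac14\|w\wedge1\|^2+J(v)+|v|_2^2.$$
\end{lemma}

\begin{proof}
Let $R(s,t):=F(s+t)-F(s)-f(s)t$. We claim that for $0<s\le|\bar u|_\infty$ and $t\ge0$,
\begin{equation}\label{pt}
R(s,t)\le\frac1{2^*}(t-1)_+^{2^*}-(t-1)_+^2+C(1+|\log s|)(t\wedge1)^2.
\end{equation}
For $t\le1$ this follows from Taylor's formula, since $f'\le C(1+|\log s|)$ on $[s,s+1]$. For $t\ge1$,
$$R(s,t)-\frac1{2^*}(t-1)^{2^*}+(t-1)^2\le C(t^p+t^2)-\frac{|\nu|}qt^q-\frac{|\theta|}2t^2\log t^2.$$
The right side is bounded above, because either $p\le2$, or $\nu<0$ and $q>p$. This proves \eqref{pt}.

Since $u=u\wedge\bar u+w$ and $\int\nabla\bar u\cdot\nabla w\ge\int f(\bar u)w$, we have
$$I(u)\ge I(u\wedge\bar u)+\frac12\|w\|^2-\int R(\bar u,w),\qquad\|w\|^2=\|w\wedge1\|^2+\|v\|^2.$$
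By Lemma \ref{PS}(i), $\log\bar u\in L^{N/2}(\Omega)$. So for small $\kappa_1$ the H\"older and Sobolev inequalities give $C\int(1+|\log\bar u|)(w\wedge1)^2\le\frac14\|w\wedge1\|^2$. Now the lemma follows from \eqref{pt}.
\end{proof}

Take $\epsilon=1$ in Case (I) and $\epsilon=|\lambda|/4$ in Case (II), and let $\kappa$ be given by Lemma \ref{sob}(i). We define the upper part of $u\in H^1_0(\Omega)$ by
$$Tu:=\begin{cases}(u-\bar u-1)_+&\text{in Case (I)},\\ \big(u-\kappa^{-1/2}|u_+|_2\big)_+&\text{in Case (II)}.\end{cases}$$
Then $Tu\in H^1_0(\Omega)$, and $T$ is continuous from $H^1_0(\Omega)$ to $L^{2^*}(\Omega)$. Put
$$\Theta(u,y):=D(Tu,y)+\dist(u,\K),$$
$$\mathcal N_\rho:=\{(u,y)\in H^1_0(\Omega)\times Z_k:\ \Phi(Tu,y)=0,\ \Theta(u,y)\le\rho\}.$$
By \eqref{mass}, $|u_+|_{2^*}$ is bounded on $\mathcal N_\rho$.

\begin{lemma}\label{well}
There are $\rho>0$ and $\gamma_k\in(0,\varepsilon_k)$ such that:

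(i) $I(u)\ge b_k$ for all $(u,y)\in\mathcal N_\rho$;

(ii) if $(u_n,y^n)\in\mathcal N_\rho$ and $I(u_n)\to b_k$, then $E(Tu_n,y^n)\to0$ and $\Theta(u_n,y^n)\to0$;

(iii) $I(u)\ge b_k+\gamma_k$ if $(u,y)\in\mathcal N_\rho$ and $\Theta(u,y)=\rho$.
\end{lemma}

\begin{proof}
Statement (iii) follows from (i) and (ii), so we prove these.

\textbf{Case (I).} By Lemma \ref{base} we can choose $\rho\le\kappa$ so that $\dist(u,\K)\le\rho$ implies $|\{u>\bar u\}|\le\kappa\wedge\kappa_1$. On $\mathcal N_\rho$, Lemmas \ref{split} and \ref{sob}(i) give
$$I(u)-b_k\ge\big(I(u\wedge\bar u)-c_0\big)+\frac14\|(u-\bar u)_+\wedge1\|^2+E(Tu,y).$$
The three terms are nonnegative, which proves (i). In (ii) they all tend to zero. Since $u=u\wedge\bar u+\big((u-\bar u)_+\wedge1\big)+Tu$, Lemmas \ref{base} and \ref{sob}(ii) give $\Theta(u_n,y^n)\to0$.

\textbf{Case (II).} Let $\rho\le\kappa$ and $m:=\kappa^{-1/2}|u_+|_2$. Chebyshev's inequality gives $|\{Tu>0\}|\le\kappa$. Moreover
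$$\|u\|^2=\|u\wedge m\|^2+\|Tu\|^2,\qquad u_+^{2^*}-(Tu)^{2^*}\le2^*m\,u_+^p.$$
Since $|\lambda|/2=2\epsilon$, Lemma \ref{sob}(i) shows that on $\mathcal N_\rho$
\begin{equation}\label{II}
I(u)-b_k\ge\frac12\|u\wedge m\|^2+E(Tu,y)+\epsilon|u_+|_2^2-\kappa^{-\frac12}|u_+|_2\int u_+^p.
\end{equation}
We claim that, for $\rho$ small enough,
\begin{equation}\label{claim}
\kappa^{-\frac12}|u_+|_2\int u_+^p\le\frac12\Big(E(Tu,y)+\epsilon|u_+|_2^2\Big)\quad\text{on }\mathcal N_\rho.
\end{equation}
Suppose that \eqref{claim} fails at points $(u_n,y^n)\in\mathcal N_{1/n}$. Its left side tends to zero, so $E(Tu_n,y^n)\to0$. By Lemma \ref{sob}(ii), $Tu_n$ has the form \eqref{dec} along a subsequence. So does $(u_n)_+$, because $(u_n)_+-Tu_n\to0$ uniformly. By Lemma \ref{small} the left side of \eqref{claim} is then $o(|(u_n)_+|_2^2)$, a contradiction.

Statements (i) and (ii) now follow from \eqref{II}, \eqref{claim} and Lemma \ref{sob}(ii).
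\end{proof}

\section{The proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We use the degree modulo $2$ in the following form. Let a finite group act freely on a manifold, and linearly on a vector space of the same dimension. A continuous equivariant map from an invariant open set to this space is a section of a vector bundle over the quotient. If its zero set is compact, it has a degree in $\Z_2$. When all zeros are nondegenerate, the degree is the parity of the number of orbits of zeros. It is invariant under equivariant homotopies with compact zero set. Such a homotopy may be defined on any invariant open subset of the product of the manifold with a compact interval.

Choose $R_k$ so that the set $\mathcal B_k:=\{u\in H^1_0(\Omega):|u_+|_{2^*}\le R_k\}$ contains all the functions $\Psi_\delta(\x)$ and all $u$ with $(u,y)\in\mathcal N_\rho$ for some $y$.

\begin{lemma}\label{link}
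Let $\tilde I\in C^1(H^1_0(\Omega),\R)$ satisfy $|\tilde I-I|\le\gamma_k/8$ on $\mathcal B_k$. Then $\tilde I$ has a Palais--Smale sequence at some level in $[b_k+\gamma_k/4,\ b_k+2\varepsilon_k]$.
\end{lemma}

\begin{proof}
Suppose not. Then $\|\tilde I'\|$ has a positive lower bound where $\tilde I$ lies in this interval. A pseudo-gradient flow gives a continuous map
$$\eta:\{\tilde I\le b_k+2\varepsilon_k\}\to\{\tilde I\le b_k+\gamma_k/2\}$$
which is the identity on $\{\tilde I\le b_k+\gamma_k/4\}$. By Lemma \ref{upper}(i), $\tilde\Psi_\delta:=\eta\circ\Psi_\delta$ is defined for $0<\delta\le\delta_k$. It is $\mathfrak S_k$-invariant, and
\begin{equation}\label{fix}
\tilde\Psi_\delta(\x)=\Psi_\delta(\x)\quad\text{whenever }I(\Psi_\delta(\x))\le b_k+\gamma_k/8.
\end{equation}
In particular $\tilde\Psi_\delta=\Psi_\delta$ for all small $\delta$. On $X_k\times Z_k$ define
$$\Phi^\delta(\x,y):=\Phi(T\tilde\Psi_\delta(\x),y),\qquad\Theta^\delta(\x,y):=\Theta(\tilde\Psi_\delta(\x),y),$$
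$$\Pi_h(\x):=\Big(h(x_j)-\frac1k\sum_{i=1}^kh(x_i)\Big)_{j=1}^k.$$
The map $G_\delta:=(\Phi^\delta,\Pi_h)$ takes values in $(\R^{1+d})^k\times\mathcal V$. This space has dimension $k(d+1)+(k-1)(d-1)$, as does $X_k\times Z_k$. The group $\mathfrak S_k\times\Gamma_k$ acts freely on $X_k\times Z_k$. The function $\Theta^\delta$ is invariant, and $G_\delta$ is equivariant if $\Gamma_k$ permutes the factors of $(\R^{1+d})^k$ and $\mathfrak S_k$ permutes the components in $\mathcal V$.

\textbf{Step 1: extension to $\delta=0$.} Write $\Psi_\delta(\x)=u_0+W$. In both cases $0\le W-T\Psi_\delta(\x)\le W\wedge C$, and $W\wedge C\to0$ in $L^{2^*}$ as $\delta\to0$. So $(T\Psi_\delta(\x))^{2^*}dx$ tends to the measure with masses $S^{N/2}t_j^{2^*}$ at the points $\sigma(x_j)$, locally uniformly on $X_k$. Also $\dist(\Psi_\delta(\x),\K)\le|W|_2\to0$. Hence $\Phi^\delta$ and $\Theta^\delta$ extend continuously to $\delta=0$, with
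\begin{equation}\label{Phi0}
S^{-\frac N2}\Phi^0_i(\x,y)=\Big(\sum_j\big(t_j\zeta_i(\sigma(x_j))\big)^{2^*}-1,\ \sum_j\big(t_j\zeta_i(\sigma(x_j))\big)^{2^*}\big(\psi(x_j)-y_i\big)\Big).
\end{equation}
If $\Phi^0=0$, each of the $k$ disjoint sets $\{\zeta_i\ne0\}$, $i\ge1$, contains one of the $k$ points $\sigma(x_j)$, and thus exactly one. It follows that $\Phi^0(\x,y)=0$ if and only if, after a permutation of $\x$,
\begin{equation}\label{zero}
\psi(x_j)=y_j\quad\text{and}\quad t_j=1\qquad(1\le j\le k).
\end{equation}
So the zero set of $\Phi^0$ is compact, and $\Theta^0$ vanishes on it.

\textbf{Step 2: compactness of the zero set.} Consider $G$ on the open set
$$\mathcal O:=\{(\x,y,\delta)\in X_k\times Z_k\times[0,\delta_k]:\ \Theta^\delta(\x,y)<\rho\}.$$
Let $\delta>0$, $G_\delta(\x,y)=0$ and $\Theta^\delta(\x,y)\le\rho$. Then $(\tilde\Psi_\delta(\x),y)\in\mathcal N_\rho$, so $I(\tilde\Psi_\delta(\x))\le b_k+\frac58\gamma_k$. Lemma \ref{well}(iii) gives $\Theta^\delta(\x,y)<\rho$. Furthermore, \eqref{fix} and Lemma \ref{well}(i) give $I(\Psi_\delta(\x))\ge b_k$. By Lemma \ref{upper}(ii),
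\begin{equation}\label{in}
|t_j-1|<\tau\ \text{ for all }j,\qquad|\sigma(x_i)-\sigma(x_j)|>\delta\ \text{ for }i\ne j,\qquad\delta\ne\delta_k.
\end{equation}
Thus, for each $\delta'>0$, the zeros in $\mathcal O$ with $\delta\ge\delta'$ form a compact set.

Now take zeros $(\x^n,y^n,\delta^n)\in\mathcal O$ with $0<\delta^n\to0$, and assume that all coordinates converge. By Lemma \ref{upper}(i), $I(\Psi_{\delta^n}(\x^n))\to b_k$. By Lemmas \ref{well}(ii) and \ref{sob}(ii), a subsequence of $T\Psi_{\delta^n}(\x^n)$ concentrates at $k$ distinct points. But it tends to zero locally uniformly away from the $k$ points $\lim_n\sigma(x_j^n)$. So these points are distinct, and $\lim_n\x^n\in X_k$ by \eqref{in}. The limit is a zero of $G_0$, and it lies in $\mathcal O$ by Step 1.

Hence the zero set of $G$ in $\mathcal O$ is compact. By \eqref{in} it has no point with $\delta=\delta_k$. So $G_0$ has degree $0$.

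\textbf{Step 3: the degree of $G_0$ is $1$.} Let $h_1:M\to\R^{d-1}$ be continuous and equal to $P\circ\psi$ on $\{|\psi|\le2\}$. Since the zero set of $\Phi^0$ is compact and $\Theta^0$ vanishes on it, the linear homotopy from $h$ to $h_1$ does not change the degree. So we count the zeros of $(\Phi^0,\Pi_{h_1})$.

At such a zero, \eqref{zero} shows that the $Py_i$ are all equal, and then they vanish by (Z1). Fix one point $y^0$ of the orbit in (Z3). Each orbit of zeros has exactly one representative with $y=y^0$, $t_j=1$ and $\psi(x_j)=y_j^0$ for all $j$. The number of orbits is therefore $\prod_j\#\psi^{-1}(y_j^0)$, which is odd by Lemma \ref{top}(i).

Near such a representative the points $w_j:=\psi(x_j)$ are local coordinates. Up to a constant factor in the first two components, \eqref{Phi0} shows that the map is
$$(t,w,y)\mapsto\Big(t_j^{2^*}-1,\ \ t_j^{2^*}(w_j-y_j),\ \ Pw_j-\frac1k\sum_iPw_i\Big)_{j=1}^k.$$
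A vector $(\dot t,\dot w,\dot y)$ in the kernel of its differential has $\dot t=0$, $\dot w=\dot y$ and $P\dot y_j=0$ for all $j$. By (Z3) it is zero. So all zeros are nondegenerate, and the degree is $1$. This contradicts Step 2.
\end{proof}

\begin{proof}[\textbf{The proof of Theorems \ref{th1} and \ref{th2}}]
Apply Lemma \ref{link} with $\tilde I=I$ and $k=2^j\ge k_0$. By Lemma \ref{PS}(ii) there are a critical point $u_j$ and an integer $m_j$ with
$$0<I(u_j)-c_0-m_j\beta\le2\varepsilon_{2^j}.$$
Since $\varepsilon_{2^j}\to0$, the sequence $I(u_j)$ takes no value infinitely often. In particular $u_j\ne0$ for large $j$, so $u_j$ is a positive solution. By Lemma \ref{analytic}, no subsequence of $\{u_j\}$ is bounded in $L^\infty(\Omega)$, that is, $|u_j|_\infty\to\infty$. In Case (I), and in Case (II) with $N\neq6$, Lemma \ref{compact} then gives $I(u_j)\to+\infty$.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{th3}}]
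Let $I$ be the functional for the parameters $(0,\lambda_0,\theta_0)$. It falls under Case (I) or Case (II), with an auxiliary exponent in \eqref{q} that is unrelated to the given $q$. Since $\varepsilon_k\to0$, there are powers of two $k_1<\dots<k_{m+1}$, all at least $k_0$, for which the intervals $[\gamma_{k_i}/4,\,2\varepsilon_{k_i}]$ are disjoint and contained in $(0,\beta)$.

Let $\tilde I$ be the functional for $(\nu,\lambda,\theta)$. Then
$$|\tilde I(u)-I(u)|\le C\big(|\nu|+|\lambda-\lambda_0|+|\theta-\theta_0|\big)\int\big(1+u_+^{2^*}\big).$$
So for small $\epsilon$, Lemma \ref{link} applies to $\tilde I$ with each $k_i$. Lemma \ref{PS}, applied to $\tilde I$, gives $m+1$ critical points whose energies are distinct modulo $\beta$. At least $m$ of them are nonzero, and these are positive solutions of \eqref{1.1}.
\end{proof}

\end{document}
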